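\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}_5}
\newcommand{\fst}{\mathfrak{st}_5}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}

\begin{document}
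\title[Principal subspaces and arc spaces of fat points]{Principal Subspaces, Steinberg Superalgebras, and the Arc Spaces of Fat Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simplest commutative principal subspaces of lattice vertex operator algebras are the arc algebras of fat points cut out by quadratic monomials. Their graded dimensions satisfy recursions of Rogers--Ramanujan type and are Nahm sums. We study fat points cut out by arbitrary quadrics. To every quadratic associative algebra $A$ we attach such a fat point, identify its arc algebra with a principal subspace built from a Steinberg Lie superalgebra, and compute its graded dimension from the Hilbert series and the cyclic homology of $A$. This series satisfies a linear $q$-difference equation if and only if $A$ is finite-dimensional. We then prove that equality of arc Hilbert--Poincar\'e series is undecidable, and that there is a $C_2$-cofinite vertex algebra whose effective central charge is transcendental and is not given by dilogarithms of algebraic numbers.
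\end{abstract}

\maketitle

\section{Introduction}

Feigin and Stoyanovsky \cite{FS} introduced principal subspaces and observed that the sum side of the first Rogers--Ramanujan identity is the graded dimension of the commutative algebra defined by the relation $x(z)^2=0$. Capparelli, Lepowsky, and Milas \cite{CLM1}--\cite{CLM2} and Calinescu, Lepowsky, and Milas \cite{CalLM} developed this into a method. One finds a presentation of a principal subspace, derives recursions for its graded dimension, and solves them to obtain a fermionic sum. This was carried out for lattice vertex algebras in \cite{MP} and \cite{P}, and for their twisted modules, in the case of a non-negative Gram matrix, by Penn, Sadowski, and Webb \cite{PSW}. The graded dimensions in \cite{PSW} are, after specialization of the charge variables, of the form
\begin{equation}\label{nahm}
\sum_{\mathbf m\in\ZZ_{\ge0}^d}\frac{q^{E(\mathbf m)}\,x^{b_1m_1+\dots+b_dm_d}}{(q^{l_1};q^{l_1})_{m_1}\cdots(q^{l_d};q^{l_d})_{m_d}},
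\end{equation}
where $E$ is an integer-valued quadratic polynomial and the $b_i,l_i$ are positive integers. One of them is the sum side of a Kanade--Russell identity, recently proved in \cite{Mi2} and \cite{X}.

The algebra defined by $x(z)^2=0$ is also the coordinate ring of the arc space of a double point. Every finite-dimensional graded commutative algebra $R$ (a \emph{fat point}) has such an arc algebra $W_R$, which is a $C_2$-cofinite commutative vertex algebra. Its graded dimension is the arc Hilbert--Poincar\'e series of Bruschek, Mourtada, and Schepers \cite{BMS}, who proposed these series as a source of partition identities. Many principal subspaces are, or degenerate to, algebras $W_R$ with $R$ quadratic (see \cite{LM} and \cite{M}), and in these cases the answer is again of the form (\ref{nahm}). This raises the question of how general the pattern is. Does a finite presentation always lead to a recursion? Is the graded dimension always a fermionic sum, with growth given by dilogarithms as in \cite{NRT}? Can one always decide whether two such series are equal? We answer all three questions in the negative, already for quadratic relations and untwisted modules. As far as we know, none of them had been settled for fat points.

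The answers come from an exact formula. In this work, $A=\bigoplus_{N\ge0}A_N$ is an arbitrary finitely generated quadratic associative algebra, regarded as a superalgebra with odd generators. We let $R_A$ be the commutative algebra generated by $\fsl\otimes A_1$, subject to the quadratic relations satisfied by the anticommutator of matrices. It is a fat point. Let $a_N$, $h_N$, $k_N$ be the dimensions of the degree $N$ parts of $A$, $\HC_0(A)$, $\HC_1(A)$, and set
\begin{equation}\label{dN}
d_N=\begin{cases}25a_N-h_N& \text{if } N=1,2,\\ 25a_N+k_N& \text{if } N\ge3,\end{cases}
\qquad
\psi_N(y)=\begin{cases}1+y& \text{if $N$ is odd,}\\ (1-y)^{-1}& \text{if $N$ is even.}\end{cases}
\end{equation}
We prove (Theorem \ref{main}) that the bigraded dimension of $W_{R_A}$ is
\begin{equation}\label{formula}
\chi_{R_A}(x;q)=\sum_{N\ge0}q^{\binom N2}x^N\,[z^N]\Psi_A(z;q),
\end{equation}
where $[z^N]$ denotes the coefficient of $z^N$ and
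\begin{equation}\label{Psi}
\Psi_A(z;q)=\prod_{N\ge3}\psi_N(z^N)^{h_N}\prod_{N\ge1}\prod_{j\ge1}\psi_N(z^Nq^j)^{d_N}.
\end{equation}
We deduce that $\chi_{R_A}$ satisfies a linear $q$-difference equation exactly when $\dim A<\infty$ (Theorem \ref{recursion}). In particular, an explicit fat point of length $51$ admits no such recursion. We also show that no algorithm decides whether two fat points have the same arc Hilbert--Poincar\'e series (Theorem \ref{undecidable}), and that the effective central charge of $W_R$ can be transcendental, and can lie outside the field generated by $\pi$, the real algebraic numbers, and their logarithms and dilogarithms (Theorem \ref{transcendental}). By contrast, it is rational for a $C_2$-cofinite vertex operator algebra, where a conformal vector is present \cite{Miy}. It is expected to be irrational for most sums (\ref{nahm}), but we know of no case in which this has been proved.

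The proof of (\ref{formula}) has two steps. We first remove a Vandermonde factor from the correlation functions of $W_R$, which turns $W_R$ into the vacuum module of a Lie superalgebra. Here we use the functional models of \cite{FS}. For monomial relations, the link between lattice principal subspaces and enveloping algebras is due to Roitman \cite{Ro}, and it was used to obtain product formulas in \cite{DFR} and \cite{DM}. The second step is to identify the Lie superalgebra when $R=R_A$. It turns out to be the positive part of a Steinberg superalgebra, whose center is known from \cite{KL}, \cite{CG}, and \cite{CS}. The last two applications require quadratic algebras which simulate a Turing machine, and these are constructed in the Appendix. They are in the spirit of Post \cite{Po} and of Anick's undecidability theorem for Hilbert series of noncommutative algebras \cite{An}.

\section{The setting}

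All vector spaces are complex. Let $\Lambda$ be a unital associative superalgebra with supercommutator $[\cdot,\cdot]$, and let $\HC_0(\Lambda)=\Lambda/[\Lambda,\Lambda]$. Let $\la\Lambda,\Lambda\ra$ be the quotient of $\Lambda\otimes\Lambda$ by the relations
\begin{equation}\label{cyclic}
\la x,y\ra=-(-1)^{|x||y|}\la y,x\ra,\qquad
\la xy,w\ra=\la x,yw\ra+(-1)^{|x|(|y|+|w|)}\la y,wx\ra .
\end{equation}
Then $\HC_1(\Lambda)$ is the kernel of the map $\la x,y\ra\mapsto[x,y]$. From (\ref{cyclic}) we get $\la1,w\ra=0$ and
\begin{equation}\label{expand}
\la y_1\cdots y_n,w\ra=\sum_{i=1}^n\pm\la y_i,\;y_{i+1}\cdots y_n\,w\,y_1\cdots y_{i-1}\ra .
\end{equation}

The $5\times5$ matrices over $\Lambda$ with trace in $[\Lambda,\Lambda]$ form a Lie superalgebra
\[
\fsl(\Lambda)=(\fsl\otimes\Lambda)\oplus(1\otimes[\Lambda,\Lambda]).
\]
The Steinberg superalgebra $\fst(\Lambda)$ has generators $F_{ij}(y)$ for $i\ne j$, linear in $y\in\Lambda$ and of the same parity as $y$, and relations
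\begin{equation}\label{steinberg}
\begin{aligned}
{[F_{ij}(x),F_{jk}(y)]}&=F_{ik}(xy) &&\text{for distinct } i,j,k,\\
[F_{ij}(x),F_{kl}(y)]&=0 &&\text{for } j\ne k,\ l\ne i.
\end{aligned}
\end{equation}
We recall the following result, which is due to Kassel and Loday \cite{KL} when $\Lambda$ is purely even.

\begin{thm}[\cite{CG}, \cite{CS}]\label{KL}
The homomorphism $\fst(\Lambda)\to\fsl(\Lambda)$ given by $F_{ij}(y)\mapsto E_{ij}\otimes y$ is surjective with central kernel. The map
\[
\la x,y\ra\mapsto[F_{12}(x),F_{21}(y)]-(-1)^{|x||y|}[F_{12}(1),F_{21}(yx)]
\]
restricts to an isomorphism of $\HC_1(\Lambda)$ onto this kernel.
\end{thm}

From now on $A$ is a quadratic algebra, that is, the quotient of the tensor algebra of a finite-dimensional space $A_1\neq0$ by the ideal generated by a subspace of $A_1\otimes A_1$. The parity of $A_N$ is that of $N$. With $a_N,h_N,k_N$ as in the Introduction, we have
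\begin{equation}\label{bounds}
h_1=a_1,\qquad h_N\le a_N,\qquad k_N\le a_1a_{N-1},
\end{equation}
the last by (\ref{expand}). Let $\OO$ be either $\CC[t]$ or $\CC[t,t^{-1}]$, and set
\[
\Lambda=A\otimes\OO,\qquad \fg=\fsl(\Lambda).
\]
Subscripts on these spaces refer to the degree in $A$. They are also graded by the degree in $t$.

\begin{lem}\label{kunneth}
For $N>0$ there is an isomorphism
\[
\HC_1(\Lambda)_N\cong\big(\HC_1(A)_N\otimes\OO\big)\oplus\big(\HC_0(A)_N\otimes\OO\,dt\big)
\]
which preserves the degree in $t$ (with $\deg dt=1$) and is compatible with the inclusion $\CC[t]\subset\CC[t,t^{-1}]$.
\end{lem}

\begin{proof}
We use two standard facts (see \cite{Lo}, and \cite{Ka} for superalgebras). First, $\HC_1$ is the cokernel of the map $B:\HC_0\to\HH_1$ given by $a\mapsto 1\otimes a$, where $\HH_1$ is Hochschild homology. Second, the K\"unneth formula gives
\[
\HH_1(\Lambda)=\big(\HH_1(A)\otimes\OO\big)\oplus\big(\HC_0(A)\otimes\OO\,dt\big),\qquad B(af)=(Ba)f+a\,df
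\]
for $a\in A$ and $f\in\OO$. The map $\HH_1(A)\to\HC_0(A)$ induced by $a\otimes b\mapsto\deg(b)\,ab$ sends $Ba$ to $Na$ for $a\in A_N$, so $B$ is injective on $\HC_0(A)_N$. Identify $\HC_1(A)_N$ with a complement of its image. The right-hand side of the lemma is then a complement of $B\HC_0(\Lambda)_N$ in $\HH_1(\Lambda)_N$.
\end{proof}

We have $\fg_0=\fsl\otimes\OO$ and $\fg_1=\fsl\otimes A_1\otimes\OO$. We also have
\begin{equation}\label{generated}
\fg_N=[\fg_1,\fg_{N-1}]\quad\text{for } N\ge2.
\end{equation}
Indeed, the right-hand side is $\fsl$-stable and contains all off-diagonal matrices, so it contains $\fsl\otimes\Lambda_N$, and its traces span $[\Lambda_1,\Lambda_{N-1}]=[\Lambda,\Lambda]_N$.

\begin{defn}
Let $V=\fsl\otimes A_1$, and let $Q$ be the kernel of the map $\Sym^2V\to\fsl(A)_2$ which sends a pair of matrices $v,w$ to $vw+wv$. We set
\[
R_A=\Sym(V)/(Q).
\]
\end{defn}

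By (\ref{generated}) we have $(R_A)_2\cong\fsl(A)_2$. Since $\fsl$ has a basis of square-zero matrices, $V$ has a basis of elements whose squares vanish in $R_A$. Hence $R_A$ is finite-dimensional.

\section{Principal Subspaces}

In this section $V$ is any finite-dimensional space, $Q\subset\Sym^2V$ is any subspace, and $R=\Sym(V)/(Q)$.

\subsection{Grading of $W_R$}
Let $U$ be the polynomial algebra generated by elements $x_v(-j)$ for $j\ge1$, linear in $v\in V$, and write $x_v(z)=\sum_{j\ge1}x_v(-j)z^{j-1}$. Let $I_R$ be the ideal generated by the coefficients of the series
\[
\sum_i x_{v_i}(z)x_{w_i}(z),\qquad \sum_iv_iw_i\in Q,
\]
and set $W_R=U/I_R$. This is a commutative vertex algebra with $W_R/C_2(W_R)=R$. We give $x_v(-j)$ \emph{charge} $1$ and \emph{weight} $j$, and define
\[
\chi_R(x;q)=\sum_{N,m}\dim(W_R)_{(N,m)}\,x^Nq^m,
\]
where $N$ is the charge and $m$ is the weight. The arc Hilbert--Poincar\'e series of \cite{BMS} is $\chi_R(1;q)$. When the limit exists, the \emph{effective central charge} is
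\begin{equation}\label{ceff}
c(R)=\lim_{\eps\to0^+}\frac{6\eps}{\pi^2}\log\chi_R(1;e^{-\eps}).
\end{equation}

\begin{rem}
Suppose that a lattice $L$ has a Gram matrix $(g_{ij})$ with diagonal entries $2$ and other entries $0$ or $1$. By \cite{P}, its principal subalgebra is $W_R$ for $R=\CC[x_1,\dots,x_d]/(x_ix_j\mid g_{ij}\ne0)$.
\end{rem}

\subsection{The Structure of $W_R$}
Let $\fa(\OO)$ be the Lie superalgebra generated by the odd space $V\otimes\OO$, whose relations are the kernel of the multiplication map $\Sym^2(V\otimes\OO)\to R_2\otimes\OO$. Writing $v(n)=v\otimes t^n$, these relations are
\begin{align}
[v(m+1),w(n)]&=[v(m),w(n+1)],\label{local}\\
\sum_i[v_i(m),w_i(n)]&=0\quad\text{for }\sum_iv_iw_i\in Q.\label{quad}
\end{align}
We give $v(n)$ charge $1$ and weight $-n$. The components of charge one and two are $V\otimes\OO$ and $R_2\otimes\OO$. Let $\fa=\fa(\CC[t,t^{-1}])$, let $\fp\subset\fa$ be the image of $\fa(\CC[t])$, and form the vacuum module
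\[
M=U(\fa)/U(\fa)\fp
\]
with generator $\mathbf 1$.

\begin{prop}\label{twist}
We have $\dim(W_R)_{(N,\,m+\binom N2)}=\dim M_{(N,m)}$ for all $N$ and $m$.
\end{prop}

\begin{proof}
Let $\mathcal P_N$ be the space of multilinear maps $P:V^N\to\CC[z_1,\dots,z_N]$ which are invariant under simultaneous permutations of the arguments and the variables, and which satisfy
\begin{equation}\label{diagonal}
\sum_iP(v_i,w_i,\dots)\big|_{z_1=z_2}=0\quad\text{for }\sum_iv_iw_i\in Q.
\end{equation}
Evaluating a functional on $x_{v_1}(z_1)\cdots x_{v_N}(z_N)$ identifies the dual of $(W_R)_{(N,m+\binom N2)}$ with the part of $\mathcal P_N$ of degree $m+\binom N2-N$. We identify the dual of $M_{(N,m)}$ with the same space.

First, each $u\in M$ is killed by all $v(n)$ with $n$ large. This is true for $\mathbf 1$. If it is true for $u$ and all $n\ge n_0$, then it is true for $w(k)u$, because $[v(n),w(k)]=[v(n+k-n_0),w(n_0)]$ kills $u$ for large $n$.

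Write $v(z)=\sum_nv(n)z^{-n-1}$, let $\xi$ be a functional on $M_{(N,m)}$, and set
\[
F=\xi\big(v_1(z_1)\cdots v_N(z_N)\mathbf 1\big),\qquad \Delta=\prod_{i<j}(z_i-z_j),\qquad P=\Delta F.
\]
By the previous paragraph, $F$ lies in the field $\CC((z_1))\cdots((z_N))$, so $P$ determines $F$ and hence $\xi$. By (\ref{local}), the series $v(z)$ and $w(z')$ anticommute after multiplication by $z-z'$. Thus $P$ is invariant under simultaneous permutations. It contains no negative powers of $z_N$, and therefore none of any $z_i$. Being homogeneous, it is a polynomial of degree $m+\binom N2-N$.

Conversely, let $P$ be any invariant polynomial map of this degree, and expand $F=P/\Delta$ in the same field. The coefficients of $F$ define a functional on the tensor algebra of $V\otimes\CC[t,t^{-1}]$. It vanishes on the left ideal generated by $V\otimes\CC[t]$, since $F$ has no negative powers of $z_N$. Fix $i$ and write $\Delta=(z_i-z_{i+1})\Delta'$. Replacing $v_i(z_i)v_{i+1}(z_{i+1})$ by the anticommutator of these two series replaces $F$ by
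\[
\Big(\sum_{n\in\ZZ}z_i^{-n-1}z_{i+1}^{n}\Big)\frac{P}{\Delta'} .
\]
This product is defined because the coefficient in $1/\Delta'$ of each monomial in the other variables is a Laurent polynomial in $z_i,z_{i+1}$. It is killed by $z_i-z_{i+1}$, so the functional vanishes on the ideal generated by (\ref{local}). It also shows that the functional vanishes on the ideal generated by (\ref{quad}) if and only if (\ref{diagonal}) holds. Hence $\xi\mapsto P$ is a bijection onto the required part of $\mathcal P_N$.
\end{proof}

\begin{rem}
Let $\la\alpha,\alpha\ra=1$. The matrix coefficients of $Y(e^\alpha,z_1)\cdots Y(e^\alpha,z_N)\mathbf 1$ in the lattice vertex superalgebra $V_{\ZZ\alpha}$ are the products of $\Delta$ with symmetric polynomials. So the proof identifies $W_R$ with the principal subspace of $M\otimes V_{\ZZ\alpha}$ generated from the vacuum by the operators $v(z)\otimes Y(e^\alpha,z)$.
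\end{rem}

An element of $\fa$ of charge $N$ has the parity of $N$. The Poincar\'e--Birkhoff--Witt theorem therefore gives the following.

\begin{cor}\label{pbw}
For every quadratic $R$ we have
\[
\sum_{N\ge0}q^{-\binom N2}z^N\,[x^N]\chi_R(x;q)=\prod_{N\ge1}\prod_{j\in\ZZ}\psi_N(z^Nq^j)^{\dim(\fa/\fp)_{(N,j)}}.
\]
\end{cor}

\section{A presentation of the Steinberg superalgebra}

We now take $R=R_A$ and determine $\fa(\OO)$. In this section $\fa_N$ denotes its component of charge $N$. The defining relations of $\fa(\OO)$ are the kernel of the bracket $\Sym^2\fg_1\to\fg_2$. Hence $\fg_0$ acts on $\fa(\OO)$ by derivations, and by (\ref{generated}) there is a $\fg_0$-equivariant surjection
\[
f_A:\fa(\OO)\to\bigoplus_{N\ge1}\fg_N
\]
which is bijective for $N=1,2$. Each $\fa_N$ is a sum of finite-dimensional $\fsl$-modules.

\subsection{Root spaces}
The following lemma is the key step. It is modeled on the usual arguments for Steinberg algebras (cf.\ \cite{KL}). Those arguments use the unit of $\Lambda$, which is not available in $\fa(\OO)$, and we use the fact that $A$ is quadratic instead. In this subsection, weights are $\fsl$-weights.

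\begin{lem}\label{roots}
The kernel of $f_A$ is annihilated by $\fsl$.
\end{lem}

\begin{proof}
Let $N\ge3$ and assume the result in charges $n<N$. For such $n$, the module $\fa_n$ is the direct sum of its invariants and of an \emph{adjoint part}, which $f_A$ maps isomorphically onto $\fsl\otimes\Lambda_n$. Write $X(y)$ for the element of the adjoint part lying over $X\otimes y$, and set $e_{ij}(y)=E_{ij}(y)$. Any bracket of nonzero weight and of charge less than $N$ may be computed in $\fg$.

\emph{Step 1.} Suppose that $j\ne k$ and $l\ne i$, and let $a,b\in\Lambda_1$ and $w\in\Lambda_{N-2}$. Choose $m\notin\{i,j,k,l\}$. Then $e_{kl}(bw)=[e_{km}(b),e_{ml}(w)]$, and $e_{ij}(a)$ supercommutes with both factors. Thus
\[
[e_{ij}(\Lambda_1),e_{kl}(\Lambda_{N-1})]=0.
\]
It follows that every nonzero weight of $\fa_N=[\fa_1,\fa_{N-1}]$ is a root. So $\fa_N$ is a sum of trivial and adjoint modules, and it suffices to show that $f_A$ is injective on the space $H\subset\fa_N$ of vectors having the weight of $E_{15}$.

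\emph{Step 2.} Let $j,l\in\{2,3,4\}$ be distinct, and let $x,y,w\in\Lambda$ have positive degrees with sum $N$. Since $[e_{1j}(x),e_{l5}(w)]=0$, the Jacobi identity gives
\[
[e_{1j}(x),e_{j5}(yw)]=[e_{1j}(x),[e_{jl}(y),e_{l5}(w)]]=[e_{1l}(xy),e_{l5}(w)].
\]
For $y_1,\dots,y_N\in\Lambda_1$, the element
\begin{equation}\label{cut}
[e_{1j}(y_1\cdots y_r),e_{j5}(y_{r+1}\cdots y_N)],\qquad 1\le r\le N-1,
\end{equation}
is therefore unchanged when $(j,r)$ is replaced by $(l,r+1)$ with $l\ne j$. There are three values of $j$ and at least two values of $r$, so (\ref{cut}) is independent of $j$ and $r$.

Since $A$ is quadratic, $\Lambda_N$ is the quotient of $\Lambda_1^{\otimes N}$ by the kernel of $\Lambda_1\otimes\Lambda_1\to\Lambda_2$, placed in all pairs of adjacent positions $s,s+1$. Choosing $r\ne s$ shows that (\ref{cut}) vanishes on these relations. Hence (\ref{cut}) defines a linear map $e_{15}:\Lambda_N\to H$ with $f_A(e_{15}(y))=E_{15}\otimes y$. It remains to show that this map is onto.

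\emph{Step 3.} If it is not onto, there is a nonzero $\fsl$-map $\phi:\fa_N\to\fsl$ which kills $e_{15}(\Lambda_N)$. For $a\in\Lambda_1$ and $y\in\Lambda_{N-1}$, the map $(X,Y)\mapsto\phi[X(a),Y(y)]$ is an equivariant map $\fsl\otimes\fsl\to\fsl$. It is thus the traceless part of $\gamma XY+\gamma'YX$ for some scalars $\gamma,\gamma'$. Taking $(X,Y)=(E_{12},E_{25})$ and $(E_{25},E_{12})$ gives $\gamma=\gamma'=0$. So $\phi$ kills the bracket of $\fa_1$ with the adjoint part of $\fa_{N-1}$.

For $b\in\Lambda_1$ and $w\in\Lambda_{N-2}$, the invariant component of $[X(b),Y(w)]$ has the form $\tr(XY)\,\zeta(b,w)$. The elements $\zeta(b,w)$ span the invariants of $\fa_{N-1}=[\fa_1,\fa_{N-2}]$, because the bracket of $\fa_1$ with an invariant has no invariant component. Now $\zeta(b,w)$ differs from $[e_{23}(b),e_{32}(w)]$ by an element of the adjoint part, and $e_{15}(a)$ supercommutes with $e_{23}(b)$ and $e_{32}(w)$. Hence $\phi[e_{15}(a),\zeta(b,w)]=0$, and by equivariance $\phi[\fa_1,\zeta(b,w)]=0$. We conclude that $\phi=0$, a contradiction.
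\end{proof}

\subsection{The presentation}

\begin{thm}\label{presentation}
There is an isomorphism
\[
\fg_0\ltimes\fa(\OO)\cong\fst(\Lambda)\Big/\bigoplus_{N\le2}\HC_1(\Lambda)_N
\]
which preserves the degrees in $A$ and in $t$ and is natural in $\OO$. In particular,
\[
\ker f_A\cong\bigoplus_{N\ge3}\HC_1(\Lambda)_N.
\]
\end{thm}

\begin{proof}
Call the two sides $\tilde\fa$ and $\mathfrak s$. By Lemma \ref{roots}, the surjection $\tilde\fa\to\fg$ is bijective on the spaces of nonzero $\fsl$-weight. So each $E_{ij}\otimes y$ with $i\neq j$ and $y\in\Lambda$ has a unique lift $e_{ij}(y)$ of the same $\fsl$-weight, and these lifts satisfy (\ref{steinberg}). They generate $\tilde\fa$, since the subalgebra they generate contains $\fg_0$ and $\fa_1$. We obtain a surjection $\fst(\Lambda)\to\tilde\fa$. It factors through $\mathfrak s$, because $\tilde\fa\to\fg$ is injective in degrees at most $2$.

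By Theorem \ref{KL}, the map $\mathfrak s\to\fg$ is bijective in degrees at most $2$. Hence the defining relations of $\fa(\OO)$ hold in $\mathfrak s$, and the identity map of $\fg_0\oplus\fg_1$ extends to a homomorphism $\tilde\fa\to\mathfrak s$. By (\ref{steinberg}) and induction on the degree, it sends $e_{ij}(y)$ to $F_{ij}(y)$. The two maps are therefore inverse to each other.
\end{proof}

\section{Graded Dimensions}

\subsection{The formula and its recursions}

\begin{thm}\label{main}
For every quadratic algebra $A$, the series $\chi_{R_A}(x;q)$ is given by (\ref{formula}).
\end{thm}

\begin{proof}
By Theorem \ref{presentation} and Lemma \ref{kunneth}, the charge $N$ component of $\fa(\OO)$ is $\fsl(A)_N\otimes\OO$ for $N\le2$, and for $N\ge3$ it is an extension of this space by
\[
\big(\HC_1(A)_N\otimes\OO\big)\oplus\big(\HC_0(A)_N\otimes\OO\,dt\big).
\]
This description is natural in $\OO$. So $\fa/\fp$ is obtained by replacing $\OO$ with $\CC[t,t^{-1}]/\CC[t]$, which has the basis $t^{-j}$, $j\ge1$. The element $t^{-j}$ has weight $j$, the element $t^{-j}dt$ has weight $j-1$, and $\dim\fsl(A)_N=25a_N-h_N$. Hence $(\fa/\fp)_{(N,j)}$ has dimension $d_N$ if $j\ge1$, has dimension $h_N$ if $j=0$ and $N\ge3$, and is zero otherwise. Now apply Corollary \ref{pbw}.
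\end{proof}

Suppose that $\dim A=\infty$, and let $\rho$ be the radius of convergence of $\sum a_Nz^N$. We have $1\le a_{N+N'}\le a_Na_{N'}$, so $0<\rho\le1$, and $a_N\ge\rho^{-N}$ by Fekete's lemma. By (\ref{bounds}), the series $\sum(d_N+h_N)z^N$ also has radius of convergence $\rho$, and
\begin{equation}\label{lower}
d_N\ge24\rho^{-N}.
\end{equation}
In particular, $\Psi_A(z;q)$ converges for $|z|<\rho$ and $0<q<1$.

\begin{thm}\label{recursion}
The series $\chi=\chi_{R_A}$ satisfies an equation
\begin{equation}\label{qdiff}
\sum_{i=0}^rp_i(x,q)\,\chi(q^ix;q)=0
\end{equation}
with polynomials $p_i$, not all zero, if and only if $A$ is finite-dimensional.
\end{thm}

\begin{proof}
Define operators on $\CC((q))[[x]]$ by $Dx^N=q^Nx^N$ and $Tx^N=q^{\binom N2}x^N$. Then $T$ commutes with $D$, and $T^{-1}xT=xD^{-1}$. So conjugation by $T$ is an automorphism of the algebra generated by $x$ and $D^{\pm1}$ over $\CC[q^{\pm1}]$. Since $\chi=T\Psi_A$, the series $\chi$ satisfies an equation (\ref{qdiff}) if and only if $\Psi_A$ does.

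If $\dim A<\infty$, then only finitely many $d_N$ and $h_N$ are nonzero, by (\ref{bounds}). In this case $\Psi_A(qz;q)/\Psi_A(z;q)$ is a rational function, which gives an equation.

Suppose that $\dim A=\infty$ and that $\Psi_A$ satisfies (\ref{qdiff}). After applying a power of $D$, we may assume that $p_0\ne0$. Fix $q\in(0,1)$ with $p_0(\cdot,q)\ne0$. For $i\ge1$, the function $\Psi_A(q^iz;q)$ is holomorphic for $|z|<\rho/q$. Hence $p_0(z,q)\Psi_A(z;q)$ stays bounded as $z$ increases to $\rho$. On the other hand, $\psi_N(y)\ge e^{y/2}$ for $0\le y<1$, so (\ref{lower}) gives
\[
\Psi_A(z;q)\ge\exp\Big(\frac q2\sum_{N\ge1}d_Nz^N\Big)\ge\exp\Big(\frac{12qz}{\rho-z}\Big),\qquad 0<z<\rho .
\]
This grows faster than any power of $(\rho-z)^{-1}$, a contradiction.
\end{proof}

\begin{cor}\label{nosum}
Suppose that $\dim A=\infty$. Then $\chi_{R_A}(x;q)$ is not a finite linear combination of series (\ref{nahm}). Nor is it a component of a solution of a finite system $\mathbf f(x)=C(x,q)\,\mathbf f(q^kx)$, where $k\ge1$ and $C$ is a matrix of rational functions.
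\end{cor}

\begin{proof}
Linear combinations of series (\ref{nahm}) satisfy equations (\ref{qdiff}), by the theorem of Wilf and Zeilberger that proper $q$-hypergeometric multisums are $q$-holonomic \cite{WZ}. For a system of size $r$, the $r+1$ series $\chi(q^{ki}x;q)$ with $0\le i\le r$ lie in the $\CC(x,q)$-span of the $r$ components of $\mathbf f(q^{kr}x)$, so they are linearly dependent.
\end{proof}

\begin{rem}
The Rogers--Selberg recursions of \cite{CLM2} are a system of this kind, and so are the recursions of a linked partition ideal (cf.\ Chapter 8 of \cite{A}). Thus $W_{R_A}$ has no homogeneous basis indexed by such an ideal, with charge equal to the number of parts and weight equal to their sum.
\end{rem}

\subsection{The effective central charge}
For $u>0$ set
\[
\lambda_N(u)=\sum_{r\ge1}(-1)^{N(r-1)}\frac{e^{-rNu}}{r^2}=(-1)^N\Li_2\big((-1)^Ne^{-Nu}\big).
\]
Then $\lambda_N'(u)=-N\log\psi_N(e^{-Nu})$. So $\lambda_N$ is decreasing and convex, and we have $\frac12e^{-Nu}\le\lambda_N(u)\le2e^{-Nu}$.

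\begin{prop}\label{growth}
Suppose that $\dim A=\infty$. For $u>-\log\rho$, set
\[
\Phi(u)=\sum_{N\ge1}d_N\lambda_N(u),\qquad G(u)=\frac{u^2}2+\Phi(u).
\]
Then $G$ attains its minimum at a unique point, the limit $c(R_A)$ exists, and
\[
c(R_A)=\frac6{\pi^2}\min G.
\]
\end{prop}

\begin{proof}
We have $G''\ge1$, and (\ref{lower}) shows that $G'(u)\to-\infty$ as $u$ decreases to $-\log\rho$. So there is a unique minimum point $u_0$, and $\Phi'(u_0)=-u_0$. Expanding the logarithm of (\ref{Psi}) gives
\[
\log\Psi_A(e^{-u};e^{-\eps})=\sum_{N\ge3}h_N\log\psi_N(e^{-Nu})+\sum_{N,r\ge1}(-1)^{N(r-1)}\frac{d_N\,e^{-rNu}}{r(e^{r\eps}-1)}.
\]
By dominated convergence, $\eps$ times this function tends to $\Phi(u)$ as $\eps\to0^+$, and the same holds for its derivatives in $u$.

Let $\mathbf N$ be a random variable which takes the value $N$ with probability proportional to $e^{-Nu_0}[z^N]\Psi_A(z;e^{-\eps})$. The convergence of the first two derivatives says that the mean of $\eps\mathbf N$ tends to $u_0$ and that its variance tends to $0$. By Theorem \ref{main},
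\[
\chi_{R_A}(1;e^{-\eps})=\Psi_A(e^{-u_0};e^{-\eps})\;\mathbb E\exp\Big(u_0\mathbf N-\frac{\eps}2\mathbf N(\mathbf N-1)\Big).
\]
The exponent is at most $(u_0+\eps/2)^2/2\eps$, and its mean is $(u_0^2/2+o(1))/\eps$. Using Jensen's inequality for the lower bound, we find that $\eps\log\chi_{R_A}(1;e^{-\eps})$ tends to $\Phi(u_0)+u_0^2/2$.
\end{proof}

\subsection{Undecidability and transcendence}
We call a set $S\subset\ZZ_{\ge0}$ \emph{admissible} if a deterministic Turing machine decides whether $n\in S$ in space $O(n)$, on the input $0^n$. In the Appendix we construct from such a machine a quadratic algebra $A$, defined over $\mathbb Q$, and positive integers $(g,\sigma,\beta)$, called its \emph{type}, with $g\ge3$ and $\beta\le g\sigma$. Lemmas \ref{hilbert} and \ref{homology} show that
\begin{equation}\label{HA}
\sum_{N\ge0}a_Nz^N=1+\frac{2gz}{1-gz}+\frac{\sigma z-\beta z^2+\sum_{n\in S}z^{n+3}}{(1-gz)^2},
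\end{equation}
that $k_N=0$ for $N\ge3$, and that $h_N$ depends only on $g$ for $N\ge2$. In particular $\rho=1/g$, and
\begin{equation}\label{dS}
d_N=d_N^{\,0}+25\sum_{n\in S,\ n\le N-3}(N-n-2)\,g^{N-n-3},
\end{equation}
where $d_N^{\,0}\ge24g^N$ depends only on the type.

\begin{thm}\label{undecidable}
There is no algorithm which, given two fat points $R$ and $R'$ defined by quadrics with rational coefficients, decides whether $\chi_R(1;q)=\chi_{R'}(1;q)$. The same is true of the equations $\chi_R(x;q)=\chi_{R'}(x;q)$ and $c(R)=c(R')$.
\end{thm}

\begin{proof}
Given a Turing machine, let $S$ be the set of $n$ such that it halts on the empty input within $n$ steps. This set is admissible, and the corresponding algebra $A$ can be written down effectively. By Remark \ref{empty}, we can also write down an algebra $A'$ of the same type for the empty set. Let $R=R_A$ and $R'=R_{A'}$.

If the machine never halts, then $\chi_R=\chi_{R'}$ by Theorem \ref{main}. If it halts, then (\ref{dS}) gives $d_N\ge d_N^{\,0}$ for all $N$, with strict inequality for some $N$. In this case $c(R)>c(R')$ by Proposition \ref{growth}, so all three equations fail. An algorithm for any of them would therefore solve the halting problem.
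\end{proof}

Let $\KK$ be the field of real numbers computable in polylogarithmic space (see Section \ref{small}). It contains $\pi$, all real algebraic numbers, and $\log y$ and $\Li_2(y)$ for all algebraic $y\in(0,1)$.

\begin{thm}\label{transcendental}
There is a fat point $R$, defined by quadrics with rational coefficients, such that $c(R)\notin\KK$. In particular, the $C_2$-cofinite vertex algebra $W_R$ has transcendental effective central charge.
\end{thm}

\begin{proof}
Let $S\subset\{i!\mid i\ge1\}$ be the admissible set of Lemma \ref{hierarchy}, let $A$ be the corresponding algebra, and let $R=R_A$. We keep the type of $A$ fixed. For any $S'\subset\ZZ_{\ge0}$, define $G_{S'}$ on $(\log g,\infty)$ as in Proposition \ref{growth}, using (\ref{dS}) with $S'$ in place of $S$. Thus
\[
G_{S'}=G_\emptyset+\sum_{n\in S'}\delta_n,\qquad \delta_n=25\sum_{j\ge0}(j+1)g^j\lambda_{n+3+j}.
\]
Let $\mu(S')$ be the minimum of $G_{S'}$, attained at $u_{S'}$. Each $\delta_n$ is decreasing, so every $u_{S'}$ lies in the compact interval $I=[u_\emptyset,u_{\ZZ_{\ge0}}]$. On $I$ we have $e^{-u}<1/g\le1/3$. The bounds on $\lambda_N$ then give a constant $\kappa$ such that
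\begin{equation}\label{gap}
\delta_n(u)\ge2^{-\kappa(n+1)},\qquad\sum_{n'\ge n}\delta_{n'}(u)\le\kappa\,2^{-n}\qquad\text{for } u\in I,\ n\ge0.
\end{equation}

We claim that, given $m$ and a set $S'\subset[0,m]$, one can compute $\mu(S')$ to $m$ bits in space $(\log m)^{O(1)}$. On a fixed neighborhood of $I$ we have $G_{S'}''\ge1$, and the first three derivatives of $G_{S'}$ are bounded independently of $S'$. So $u_{S'}$ is found to $O(m)$ bits by a bounded number of bisection steps followed by $O(\log m)$ Newton steps. Each step, and the final evaluation of $G_{S'}$, requires $O(m)$ terms of power series in $e^{-u}$. These series converge geometrically, uniformly in $S'$, and their coefficients are given explicitly by (\ref{HA}), since $d_N=25a_N$ for $N\ge3$. The claim now follows from the facts recalled in Section \ref{small}.

Let $n=i!$ and $S_i=S\cap[0,n)$. Evaluating at $u_S$ in the first case and at $u_{S_i}$ in the second, we obtain from (\ref{gap})
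\[
\begin{aligned}
\mu(S)-\mu(S_i)&\ge2^{-\kappa(n+1)} &&\text{if } n\in S,\\
0\le\mu(S)-\mu(S_i)&\le\kappa\,2^{-(i+1)n} &&\text{if } n\notin S.
\end{aligned}
\]
For large $i$, the two cases are distinguished by $O(n)$ bits of $\mu(S)$ and $\mu(S_i)$.

Suppose that $c(R)\in\KK$. Then $\mu(S)=\pi^2c(R)/6\in\KK$. Starting from finitely many known answers, we can decide successively whether $j!\in S$ for $j\le i$, reusing the work space and storing only the $i=O(\log n)$ answers. This decides $S$ in space $(\log n)^{O(1)}$, contrary to the choice of $S$.
\end{proof}

\begin{cor}
For this $R$, the one-variable series $\chi_R(1;q)$ is not a finite sum of series (\ref{nahm}) with $x=1$ and positive definite quadratic part. It is also not a product $\prod_{j\ge1}(1-q^j)^{-e_j}$ with periodic integer exponents.
\end{cor}

\begin{proof}
For such a series (\ref{nahm}), the limit (\ref{ceff}) is a rational linear combination of numbers $\pi^{-2}\big(\Li_2(y)+\frac12\log y\log(1-y)\big)$ with $y\in(0,1)$ algebraic (see \cite{Z}, and \cite{Mi1} for unequal bases). For a finite sum it is the largest of the individual limits, and for the product it is the mean of the $e_j$. All of these numbers lie in $\KK$.
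\end{proof}

\begin{example}
Let $A=\CC[s]/(s^2)$. Then $R_A=\CC\oplus V$ with $\dim V=24$, and $\Psi_A=\prod_{j\ge1}(1+zq^j)^{24}$. By Euler's identity, (\ref{formula}) becomes
\[
\chi_{R_A}(x;q)=\sum_{\mathbf m\in\ZZ_{\ge0}^{24}}\frac{q^{\sum_{i\le j}m_im_j}\,x^{m_1+\dots+m_{24}}}{(q;q)_{m_1}\cdots(q;q)_{m_{24}}}.
\]
Up to the normalization of $q$, this is the formula of \cite{PSW} for the trivial isometry and the Gram matrix with $2$ on the diagonal and $1$ elsewhere.
\end{example}

\begin{example}
Let $A=\CC[s]$. Then $R_A$ is generated by $\fsl$, subject to the $275$ quadratic relations satisfied by $XY+YX$. For $N>0$ we have $a_N=1$ and $k_N=0$, while $h_N$ is $1$ for odd $N$ and $0$ for even $N$. Thus
\[
\Psi_A(z;q)=\prod_{i\ge1}(1+z^{2i+1})\prod_{j\ge1}(1+zq^j)^{24}\prod_{i,j\ge1}\left(\frac{1+z^{2i+1}q^j}{1-z^{2i}q^j}\right)^{25}.
\]
The coefficients of $x^Nq^N$ in (\ref{formula}) show that $R_A$ has Hilbert function $(1,24,25,1)$, so it has length $51$. In charge $N$ the arc algebra has no vectors of weight less than $\binom N2$, and the dimension in weight $\binom N2$ is the number of partitions of $N$ into distinct odd parts greater than $1$. By Theorem \ref{recursion}, $\chi_{R_A}$ satisfies no linear $q$-difference equation.
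\end{example}

\section{Appendix -- Quadratic algebras from machines}

This section contains the facts about computation which were used in Theorems \ref{undecidable} and \ref{transcendental}. It is independent of the theory of vertex algebras.

\subsection{The construction}
Fix a tape alphabet of $g$ letters, which includes $0$ and the end markers $\vdash$ and $\dashv$. For each letter $a$ take two symbols $\ell_a$ and $r_a$. Fix also a finite set of \emph{states}, each of which faces left or right. A \emph{configuration} is a word $usv$, where $u$ is a word in the $\ell_a$, $s$ is a state, and $v$ is a word in the $r_a$. A \emph{rule} has the form $w\to w'$. Here $w=\ell_as$ with $s$ facing left or $w=sr_a$ with $s$ facing right, and $w'$ is either a configuration of length two or the zero vector. We allow at most one rule for each $w$, so at most one rule applies to any configuration.

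An admissible set $S$ is decided by a deterministic linear bounded automaton, by the usual compression of the tape. Placing the head between cells, facing the cell being read, we obtain rules and distinct states $s_0,s_+,s_-$ with the following properties. Starting from
\[
\ell_\vdash\,\ell_0^{\,n}\,s_0\,r_\dashv,
\]
the rules lead to a configuration with state $s_+$ if $n\in S$, and with state $s_-$ otherwise. Throughout this run the first and last symbols remain $\ell_\vdash$ and $r_\dashv$, and no other end markers appear. The states $s_\pm$ face right and have no rules.

We add a new state $s_1$, facing left, and the rules
\[
\ell_0s_1\to s_1r_0,\qquad \ell_\vdash s_1\to0,\qquad s_+r_a\to0\quad\text{for all } a.
\]
Let $A$ be the algebra generated by the $\ell_a$, the $r_a$, and the states, with relations
\begin{gather}
\ell_ar_b=r_b\ell_a=s\ell_a=r_bs=ss'=0\quad\text{for all letters $a,b$ and states $s,s'$,}\label{R1}\\
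w=2w'\quad\text{for each rule } w\to w',\label{R2}\\
s_1r_\dashv=s_0r_\dashv.\label{R3}
\end{gather}
Let $\sigma$ be the number of states and $\beta$ the number of relations (\ref{R2}) and (\ref{R3}). Since $s_-$ has no rules, $\beta\le g\sigma$.

\begin{rem}\label{empty}
Replacing $s_+$ by $s_-$ in the right-hand side of every rule does not change $(g,\sigma,\beta)$, and it replaces $S$ by the empty set.
\end{rem}

\begin{lem}\label{hilbert}
The Hilbert series of $A$ is given by (\ref{HA}).
\end{lem}

\begin{proof}
The words which survive (\ref{R1}) are the words in the $\ell_a$, the words in the $r_a$, and the configurations. The first two kinds contribute $1+2gz/(1-gz)$. The configurations span a space $\mathcal C$ with Hilbert series $\sigma z/(1-gz)^2$. We must divide $\mathcal C$ by the elements $uyv$, where $y$ is the difference of the two sides of (\ref{R2}) or (\ref{R3}), $u$ is a word in the $\ell_a$, and $v$ is a word in the $r_a$.

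Call a configuration \emph{active} if a rule applies to it. Let $\Theta$ be the operator on $\mathcal C$ which applies the rule to an active configuration and kills the inactive ones. In each degree its eigenvalues are zero or roots of unity, so $1-2\Theta$ is invertible. The relations (\ref{R2}) span the image under $1-2\Theta$ of the span of the active configurations, and $1-2\Theta$ fixes the inactive ones. Hence the quotient $\mathcal C'$ of $\mathcal C$ by these relations has the inactive configurations as a basis. Its Hilbert series is $(\sigma z-(\beta-1)z^2)/(1-gz)^2$.

It remains to find the rank in $\mathcal C'$ of the elements
\[
y(u,v)=us_1r_\dashv v-us_0r_\dashv v .
\]
The second term is always a combination of basis elements with state other than $s_1$. Write $u=u'\ell_0^{\,n}$ with $n$ maximal. If $u'$ does not end in $\ell_\vdash$, the first term is $2^n$ times the basis element $u's_1r_0^{\,n}r_\dashv v$, which determines $(u,v)$. If $u'$ ends in $\ell_\vdash$, the first term is zero. In this case $y(u,v)=0$ if $n\in S$. If $n\notin S$, then $y(u,v)$ is a nonzero multiple of a basis element with state $s_-$, and $(u,v)$ is recovered from it by locating the nearest end marker on each side of the state.

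So the nonzero $y(u,v)$ are linearly independent. They are counted by the series $(z^2-\sum_{n\in S}z^{n+3})/(1-gz)^2$, and (\ref{HA}) follows.
\end{proof}

\begin{lem}\label{homology}
We have $k_N=0$ for $N\ge3$, and $h_N$ depends only on $g$ and $N$ for $N\ge2$.
\end{lem}

\begin{proof}
The algebra $A$ is graded by the number of states in a word. A configuration of length at least two is of the form $\ell_ay=[\ell_a,y]$ or $yr_a=[y,r_a]$, with $y$ a configuration. So only the words without a state contribute to $h_N$ for $N\ge2$, which proves the second statement.

Let $N\ge3$. By (\ref{expand}), the space $\la A,A\ra_N$ is spanned by the elements $\la y,w\ra$, where $w$ is a generator and $y$ is a word of length $N-1\ge2$. Suppose first that no state occurs. If $y$ is a word in the $\ell_a$ and $w=r_b$, or the other way around, then $\la y,w\ra=0$ by (\ref{expand}) and (\ref{R1}). The remaining elements come from the two free subalgebras generated by the $\ell_a$ and by the $r_a$. In characteristic zero, $\HC_1$ of a free superalgebra vanishes (cf.\ Section 3.1 of \cite{Lo}). Hence the commutator map is injective on the part of $\la A,A\ra_N$ without states.

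Let $Z$ be the part in which a state occurs. If $w$ is a state and $y$ contains a state, then every term of (\ref{expand}) vanishes by (\ref{R1}). If $w$ is a state and $y$ contains none, then each term of (\ref{expand}) has some $\ell_a$ or $r_a$ as its first entry. So $Z$ is spanned by the elements $\la\ell_a,y\ra$ and $\la y,r_a\ra$ with $y$ a configuration. On configurations of length $N$, define
\[
\theta(\ell_ay)=\la\ell_a,y\ra,\qquad\theta(yr_a)=\la y,r_a\ra .
\]
The two formulas agree when both apply, by (\ref{cyclic}) and $r_b\ell_a=0$. The map $\theta$ kills each element obtained from a relation (\ref{R2}) or (\ref{R3}) by multiplying by $u$ on the left and $v$ on the right, because $u$ or $v$ is nonempty. Thus $\theta$ maps the span of the configurations in $A_N$ onto $Z$. Following it by the commutator map gives the identity, so the commutator map is injective on $Z$. Hence $k_N=0$.
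\end{proof}

\subsection{Computation in small space}\label{small}
Let $\KK$ be the set of real numbers $y$ for which a deterministic Turing machine, given $m$ in unary, outputs a dyadic rational within $2^{-m}$ of $y$ using work space $(\log m)^{O(1)}$. We recall two standard facts. First, iterated sums, iterated products, and quotients of binary integers are computable in logarithmic space \cite{HAB}. Second, a composition of $(\log m)^{O(1)}$ polylogarithmic-space operations on data of length $m^{O(1)}$ can be carried out in space $(\log m)^{O(1)}$, by recomputing each intermediate bit when it is needed.

These facts cover the evaluation to $m$ bits of a geometrically convergent power series whose coefficients are computable by such operations, which takes $O(m)$ terms. They also cover Newton's iteration for a simple zero, which takes $O(\log m)$ steps. It follows that $\KK$ is a field which contains $\pi$ and the real algebraic numbers, and which is closed under $\exp$, under $\log$ on $(0,\infty)$, and under $\Li_2$ on $(-1,1)$.

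The last lemma is the usual space hierarchy argument.

\begin{lem}\label{hierarchy}
There is an admissible set $S\subset\{i!\mid i\ge1\}$ which cannot be decided in work space $(\log n)^{O(1)}$ on the input $0^n$.
\end{lem}

\begin{proof}
Use a standard enumeration of Turing machines in which each machine occurs infinitely often. On the input $0^n$, reject unless $n=i!$. If $n=i!$, simulate the $i$th machine on $0^n$ for at most $2^n$ steps, allowing the simulation at most $n$ cells, and accept exactly when that machine rejects within these limits. This defines an admissible set $S$. A machine which always halts and uses space $(\log n)^{O(1)}$ halts within $2^{(\log n)^{O(1)}}$ steps. So it is simulated completely for some large $i$, and it gives the wrong answer for $n=i!$.
\end{proof}

\end{document}
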